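\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\flux}{flux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Theorem~\ref{thm:local}}
\newtheorem*{mainB}{Theorem~\ref{thm:generated}}
\newtheorem*{mainC}{Theorem~\ref{thm:global}}
\newtheorem*{mainD}{Corollary~\ref{cor:question}}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
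\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\title{A classification of locally strongly bounded mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the mapping class group of a surface is locally strongly bounded if and only if the surface is the connected sum of a closed surface and finitely many surfaces of the form $\br^2\#B\#B\#\cdots$ with $B\#B\cong B$. Neither tameness nor orientability is assumed. This replaces a sufficient condition of Vlamis by an exact one, and it determines which CB-generated mapping class groups are SB-generated. We also classify the strongly bounded big mapping class groups. In answer to a question of Vlamis, a stable orientable surface of infinite type with strongly bounded homeomorphism group is telescoping, and neither stability nor orientability can be dropped.
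\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rosendal \cite{Rosendal} showed that a Polish group generated by a coarsely bounded set (a \emph{CB-generated} group) has a well-defined quasi-isometry type, and Mann--Rafi \cite{MR} showed that this applies to many mapping class groups of infinite-type surfaces. The geometry obtained in this way is defined using the topology of the group. To ask whether it is already determined by the algebra, one passes to the discrete versions of Rosendal's notions, for which we use the terminology of Vlamis \cite{VlamisSB}.

\begin{Def}
A subset of a group is \emph{strongly bounded} if every left-invariant metric gives it finite diameter. A group with a strongly bounded generating set is \emph{SB-generated}, and a topological group with a strongly bounded identity neighborhood is \emph{locally strongly bounded}.
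\end{Def}

Let $S$ be a surface, by which we mean a connected second-countable $2$-manifold without boundary, and let $\mcg(S)$ be the group of isotopy classes of its homeomorphisms. We give $\Homeo(S)$ the compact-open topology and $\mcg(S)$ the quotient topology. Vlamis \cite[Theorem~5.2]{VlamisSB} proved that $\mcg(S)$ is locally strongly bounded when $S$ is a connected sum of a finite-type surface and finitely many telescoping surfaces, provided that each summand with a unique maximal end occurs at least twice. (We recall the definition of telescoping in Section~\ref{sec:global}.) He deduced that such a group is SB-generated whenever it is CB-generated, and he asked whether the converse holds, apart from the telescoping surfaces themselves. Here we find the exact condition, for all surfaces.

\subsection*{Locally strongly bounded mapping class groups}

\begin{Def}
A surface $B$ is \emph{idempotent} if $B\#B\cong B$. The \emph{tower} $B^\infty$ is obtained from $\br^2$ by taking a connected sum with a copy of $B$ in each member of an infinite, locally finite family of disjoint disks. A surface is of \emph{tower type} if it is homeomorphic to
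\[ F\#B_1^\infty\#\cdots\#B_n^\infty \]
with $F$ closed, $n\geq0$, and each $B_i$ idempotent.
\end{Def}

The tower over the sphere is the plane, so finite-type surfaces are of tower type. In the following theorem, strong distortion is a strengthening of strong boundedness; see Section~\ref{sec:groups}.

\begin{mainA}
For a surface $S$, the following are equivalent:
\begin{enumerate}[(i)]
\item $S$ is of tower type.
\item $\Homeo(S)$ and $\mcg(S)$ have strongly distorted identity neighborhoods.
\item $\Homeo(S)$ is locally strongly bounded.
\item $\mcg(S)$ is locally strongly bounded.
\end{enumerate}
\end{mainA}

Every telescoping surface is of tower type (see Section~\ref{sec:global}). In particular, the hypothesis on repeated summands in Vlamis's theorem can be deleted.

\subsection*{SB-generated mapping class groups}

A group has \emph{uncountable cofinality} if it is not the union of an increasing sequence of proper subgroups. A topological group is \emph{locally CB} if it has a coarsely bounded identity neighborhood. A surface is \emph{stable} if, for each end, all sufficiently small neighborhoods bounded by a single curve are homeomorphic by maps fixing that end.

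\begin{mainB}
For a surface $S$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\mcg(S)$ is SB-generated.
\item $\Homeo(S)$ is SB-generated.
\item $S$ is of tower type and $\mcg(S)$ is CB-generated.
\item $\mcg(S)$ is locally CB and has uncountable cofinality.
\end{enumerate}
If $S$ is stable, then ``locally CB'' can be omitted from \textup{(iv)}.
\end{mainB}

For tame orientable surfaces, Mann--Rafi \cite[Theorems~1.6 and~1.7]{MR} describe CB-generation in terms of the topology of $S$, so in their setting (iii) is a topological classification of the SB-generated mapping class groups. For other surfaces the theorem reduces SB-generation to CB-generation; we do not give a topological criterion for the latter.

The end space $E$ of an idempotent surface satisfies $E\cong E\sqcup E$, so it is empty or uncountable, and the only closed idempotent surface is the sphere. This gives the following consequence.

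\begin{corollary}
If $S$ has infinite type and countably many ends, then $\mcg(S)$ is neither locally strongly bounded nor SB-generated. \qed
\end{corollary}

\begin{example}
Let $B$ be the connected sum of the sphere minus a Cantor set and the orientable surface with a Cantor set of ends, all non-planar. Let $S$ be $B^\infty$ with one point removed. Then $S$ is of tower type. It is tame and has only four orbits of ends, so its end space has finite rank and is not of limit type in the sense of \cite{MR}. Thus $\mcg(S)$ is CB-generated by \cite[Theorem~1.6]{MR}, and hence SB-generated.

Exactly one non-planar end of $S$ is a limit of planar ends. In a surface satisfying the hypotheses of \cite[Corollary~1.3]{VlamisSB}, every non-planar end is locally homeomorphic to some other end. Moreover, $S$ has exactly one puncture, so it is not among the surfaces of Theorem~\ref{thm:global} and is not telescoping. The converse asked about after \cite[Corollary~1.3]{VlamisSB} is therefore false, and Theorem~\ref{thm:generated} is its corrected form.
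\end{example}

\subsection*{Strongly bounded mapping class groups}

For an idempotent surface $B$, let $\cK(B)$ be the set of homeomorphism classes of surfaces $A$ such that each of $A$ and $B$ is a connected summand of the other. Under connected sum it is a countable abelian group with identity $B$.

\begin{mainC}
For a surface $S$ of infinite type, the following are equivalent:
\begin{enumerate}[(i)]
\item For some idempotent $B$, either $S\cong B^\infty$, or $S\cong B^\infty\#B^\infty$ and $\cK(B)$ is finite.
\item $\Homeo(S)$ is strongly distorted.
\item $\Homeo(S)$ is strongly bounded.
\item $\mcg(S)$ is strongly bounded.
\end{enumerate}
\end{mainC}

Vlamis \cite{VlamisTel} proved that telescoping surfaces have strongly distorted homeomorphism groups, and he asked whether every surface with strongly bounded homeomorphism group is telescoping \cite[Question~1.7]{VlamisTel}.

\begin{mainD}
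A stable orientable surface of infinite type with strongly bounded homeomorphism group is telescoping. On the other hand, there exist a stable non-orientable surface and a planar surface, both of infinite type, that are not telescoping and have strongly distorted homeomorphism groups.
\end{mainD}

\subsection*{Methods and earlier work}

The proof that tower type is sufficient adapts the arguments of Le Roux--Mann \cite{LM} and Vlamis \cite{VlamisTel}. Most of the paper concerns necessity. The closest earlier results are those of Domat and Dickmann \cite{Domat}, who used quasimorphisms attached to a sequence of non-displaceable subsurfaces to produce large abelian quotients, and of Bestvina--Domat--Rafi \cite{BDR}, who built on this to classify the stable orientable surfaces whose mapping class groups have automatic continuity.

We use Domat's idea at a single end. It yields an abelian quotient only of a subgroup of countable index, which by itself does not rule out strong boundedness. We overcome this by regarding the quotient as a module over a countable commutative ring (Proposition~\ref{prop:obstruction}). Tameness is avoided by working throughout with the monoid of surfaces under connected sum.

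\section{Strongly bounded sets}\label{sec:groups}

A \emph{length function} on a group $G$ is a subadditive function $\ell\colon G\to[0,\infty)$ with $\ell(1)=0$ and $\ell(g^{-1})=\ell(g)$. A set is strongly bounded exactly when every length function is bounded on it. An \emph{exhaustion} of $G$ is an increasing sequence of subgroups $G_k$ with union $G$. The length function given on $g\neq1$ by $\min\{k:g\in G_k\}$ shows that each strongly bounded set lies in some $G_k$. In particular, SB-generated groups have uncountable cofinality, and countable strongly bounded groups are finite.

Following \cite{CF,VlamisSB}, a subset $A\subset G$ is \emph{strongly distorted} if there are integers $m,w_1,w_2,\ldots$ with the following property: for each sequence $(a_n)$ in $A$ there is a set of at most $m$ elements of $G$ in which every $a_n$ is a word of length at most $w_n$. Strongly distorted sets are strongly bounded, and finite products of them are strongly distorted \cite[Lemmas~3.3 and~3.4]{VlamisSB}. Both properties hold for finite sets and pass to subsets, conjugates, and homomorphic images.

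We use three facts about a Polish group $G$. If $A$ is coarsely bounded and $V$ is an identity neighborhood, then $A\subset(FV)^k$ for some finite $F$ and some $k$ \cite[Proposition~2.15]{Rosendal}. If $G$ is CB-generated, then it is locally CB, by the Baire category theorem \cite{Rosendal}. If $G$ is CB-generated and locally strongly bounded, then it is SB-generated \cite[Corollary~2.15]{VlamisSB}.

\begin{lemma}\label{lem:index}
Let $G'$ have finite index in $G$. If $G$ is strongly bounded, then so is $G'$. If $(G'_k)$ is an exhaustion of $G'$, then $G$ has an exhaustion $(G_k)$ with $G_k\cap G'\subset G'_k$.
\end{lemma}

\begin{proof}
Fix a set of left coset representatives containing $1$. For $g\in G$ and a representative $t$, write $gt=t'\alpha(g,t)$ with $t'$ a representative and $\alpha(g,t)\in G'$. Then $\alpha(hg,t)=\alpha(h,t')\alpha(g,t)$, and $\alpha(g,1)=g$ for $g\in G'$. A length function $\ell$ on $G'$ is therefore bounded above by the restriction of the length function $g\mapsto\max_t\ell(\alpha(g,t))$. For the second statement, let $G_k=\{g:\alpha(g,t)\in G_k'\text{ for all }t\}$.
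\end{proof}

The next lemma is known in module theory as the steadiness of countable commutative rings; see \cite{RTZ}. We include a proof.

\begin{lemma}\label{lem:steady}
Let $R$ be a countable commutative ring. An $R$-module that is not finitely generated is the union of an increasing sequence of proper submodules.
\end{lemma}

\begin{proof}
Suppose $M$ is a counterexample, and consider the ideals $I$ for which $M/IM$ is not finitely generated. This family is closed under unions of chains. Indeed, as $R$ is countable, it is enough to consider a sequence $I_1\subset I_2\subset\cdots$ with union $I$. If $M=L+IM$ with $L$ finitely generated, then $M=\bigcup_n(L+I_nM)$, so $M=L+I_nM$ for some $n$. We may thus choose a maximal $I$ in the family and replace $R$ and $M$ by $R/I$ and $M/IM$. Now $M$ is still a counterexample, and $M/rM$ is finitely generated for every $r\neq0$.

If $rs=0$ with $r,s\neq0$, then $rM$ is a quotient of $M/sM$, making $M$ finitely generated. So $R$ is a domain. Let $(e_j)_{j\in J}$ be a maximal linearly independent family in $M$. Write $J$ as an increasing union of sets $J_n$, all of them proper subsets if $J$ is infinite. List the nonzero elements of $R$ in a sequence, and let $s_n$ be the product of the first $n$ terms. The submodules
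\[ M_n=\{m\in M: s_nm\in\operatorname{span}(e_j:j\in J_n)\} \]
increase to $M$, so $M=M_n$ for some $n$. Linear independence gives $J_n=J$, so $J$ is finite. Then $s_nM$ lies in a finitely generated submodule of $M$. As $M/s_nM$ is finitely generated, so is $M$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:metabelian}
Let $M$ be an uncountable abelian normal subgroup of a group $\Gamma$, with $\Gamma/M$ countable and abelian. Then $\Gamma$ has an exhaustion none of whose terms contains $M$.
\end{corollary}

\begin{proof}
Conjugation makes $M$ a module over the countable commutative ring $\bz[\Gamma/M]$. Choose a countable subgroup $C$ with $CM=\Gamma$. Then $C\cap M$ is a submodule, and $M/(C\cap M)$ is uncountable, hence not finitely generated. By Lemma~\ref{lem:steady}, $M$ is an increasing union of proper submodules $M_k\supset C\cap M$. The subgroups $CM_k$ exhaust $\Gamma$, and $CM_k\cap M=M_k$.
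\end{proof}

\section{Connected sums}\label{sec:sums}

Unless stated otherwise, a \emph{subsurface} of $S$ is a connected bordered surface, closed as a subset of $S$, whose boundary consists of finitely many circles, each separating $S$. It is a \emph{piece} if it has one boundary circle and a \emph{band} if it has two. We write $P-Q$ for the closure of $P\smallsetminus Q$. A \emph{neighborhood} of an end $x$ is a piece having $x$ as an end.

For $P\subset S$, let $H(P)$ be the group of homeomorphisms of $S$ that are the identity outside $P$. For a compact subsurface $\Sigma$, let $U_\Sigma<\mcg(S)$ be the image of the group of homeomorphisms fixing $\Sigma$ pointwise. The $U_\Sigma$ are open subgroups of countable index in the Polish group $\mcg(S)$, and they form a neighborhood basis of the identity.

A \emph{type} is a homeomorphism class of surfaces. The type $[P]$ of a subsurface is the class of the surface obtained by capping $\partial P$ with disks. Types form a commutative monoid under connected sum. We write it additively, with $0$ the sphere, and we write $A\leq B$ if $B=A+C$ for some $C$. This is a preorder. A type has only countably many summands, since a surface contains only countably many isotopy classes of simple closed curves. We use the following standard consequences of the classification of surfaces \cite{Richards}.

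\begin{enumerate}[(F1)]
\item If a subsurface is cut along finitely many disjoint separating curves, then its type is the sum of the types of the parts. Conversely, if $[P]=A_1+\cdots+A_k$, then the interior of $P$ contains disjoint pieces of types $A_1,\ldots,A_k$ whose complement in $P$ is a sphere with holes.
\item Every piece has a self-homeomorphism that fixes its ends and reverses its boundary. Hence a homeomorphism between two pieces can be changed to have any prescribed boundary values without changing its effect on ends. If $W,W'$ are bands of the same type, then a homeomorphism $\partial W\to\partial W'$ extends to $W\to W'$ provided that $W$ is non-orientable or that the map respects the boundary orientations for some orientations of $W$ and $W'$.
\item If $\varphi\colon P\to P'$ is a homeomorphism between disjoint pieces, then some homeomorphism of $S$ exchanges $P$ and $P'$ and agrees with $\varphi$ on the ends of $P$. Consequently, two ends matched by a homeomorphism between neighborhoods lie in the same $\Homeo(S)$-orbit.
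\end{enumerate}

Given types $A_0,A_1,\ldots$, let $\bigoplus A_n$ be obtained from $\mathbb S^1\times[0,\infty)$ by taking a connected sum with $A_n$ inside $\mathbb S^1\times(n,n+1)$ for each $n$. It has a distinguished end at $\infty$, and capping off $\bigoplus B$ gives $B^\infty$. If $T_0,T_1,\ldots$ is a neighborhood basis of an end $x$, with each term in the interior of the previous one, then a homeomorphism $T_0\to\bigoplus[T_n-T_{n+1}]$ taking $x$ to the distinguished end can be built one band at a time. In particular, $\bigoplus A_n$ is unchanged by grouping consecutive terms into finite sums.

Let $\Lambda$ be a set of types closed under sums and summands. A sequence $(A_n)$ in $\Lambda$ is \emph{cofinal} if for all $C\in\Lambda$ and all $m$ there is an $n\geq m$ with $C\leq A_m+\cdots+A_n$. The following is the usual back-and-forth argument; compare \cite[Proposition~3.1]{BDR}.

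\begin{lemma}\label{lem:swindle}
If $(A_n)$ and $(A_n')$ are cofinal in $\Lambda$, then there is a homeomorphism $\bigoplus A_n\to\bigoplus A_n'$ matching the distinguished ends.
\end{lemma}

\begin{proof}
Put $C_0=A_0$. By cofinality, an initial block of $(A_n')$ has sum $C_0+C_1$ for some $C_1\in\Lambda$. A next block of $(A_n)$ has sum $C_1+C_2$, a next block of $(A_n')$ has sum $C_2+C_3$, and so on. Both infinite sums are therefore homeomorphic to $\bigoplus C_n$.
\end{proof}

For an end $x$, let $\Lambda(x)$ be the set of types $A$ such that every neighborhood of $x$ contains a piece of type $A$ not having $x$ as an end. It is countable and closed under sums and summands. A neighborhood $T$ of $x$ is \emph{stable} if $[T-N]\in\Lambda(x)$ for every neighborhood $N$ of $x$ in the interior of $T$. Smaller neighborhoods are then stable too. A \emph{top element} of $\Lambda(x)$ is an element $D$ with $A\leq D$ for all $A\in\Lambda(x)$.

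\begin{lemma}\label{lem:stable}
Let $T$ be a stable neighborhood of $x$.
\begin{enumerate}[(a)]
\item Every stable neighborhood of $x$ is homeomorphic to $T$ by a map fixing $x$.
\item $[T]+A=[T]$ for all $A\in\Lambda(x)$.
\item If $\Lambda(x)$ has a top element, then $[T]=B^\infty$ for an idempotent $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bands in a stable neighborhood give a cofinal sequence in $\Lambda(x)$, which remains cofinal when $A$ is added to its first term. So (a) and (b) follow from Lemma~\ref{lem:swindle}. If $D$ is a top element, write $D=2D+C$ and set $B=D+C$. Then $2B=B$, and the constant sequence $B$ is cofinal, proving (c).
\end{proof}

By (a), a surface is stable in the sense of the introduction exactly when every end has a stable neighborhood. This is the notion used in \cite{MR,BDR}.

\begin{lemma}\label{lem:idempotent}
Let $B$ be idempotent.
\begin{enumerate}[(a)]
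\item If $B\leq A$, then $A+B=A$. If $A\leq B$, then $A+B^\infty=B^\infty$.
\item A subsurface of $B^\infty$ has type $B^\infty$ if it has the distinguished end as an end, and has type $\leq B$ otherwise. Hence $A\leq B^\infty$ implies $A\leq B$ or $A=B^\infty$, and $A+A'\leq B^\infty$ implies $A\leq B$ or $A'\leq B$.
\item $\cK(B)=\{A:B\leq A\leq B\}$ is a countable abelian group with identity $B$.
\item If $B^\infty\leq B$, then $\cK(B)$ is trivial and $B^\infty=B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part of (a) is immediate, and the second is Lemma~\ref{lem:swindle} for $\Lambda=\{A:A\leq B\}$. The distinguished end has arbitrarily small neighborhoods of type $B^\infty$ whose complements have type $B$, so (b) follows from (a) and (F1). For (c), if $A\in\cK(B)$ and $B=A+C$, then $C+B$ is an inverse of $A$. For (d), we have $B^\infty\in\cK(B)$ and $A+B^\infty=B^\infty$ for all $A\in\cK(B)$; now cancel $B^\infty$.
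\end{proof}

\section{Local strong distortion}\label{sec:distortion}

In this section we prove that tower type is sufficient. The fragmentation and commutator constructions follow \cite{LM,VlamisTel}; the infinite product in Lemma~\ref{lem:rings} is an Eilenberg--Mazur swindle, as in \cite{BDR}. What we check is that idempotence is all these constructions require.

Let $T\subset S$ be a piece of type $B^\infty$, with $B$ idempotent. Identify $T$ with $\bigoplus B$, let $x$ be the distinguished end, and put $c_n=\mathbb S^1\times\{n\}$. Let $T_n$ be the neighborhood of $x$ bounded by $c_n$, and for $a<b$ let $W[a,b]=T_a-T_b$. All these bands have type $B$. By (F2), we obtain:
\begin{itemize}
\item[($\dagger$)] If $a_0<a_1<\cdots$ and $b_0<b_1<\cdots$ with $a_0=b_0$, then some element of $H(T_{a_0})$ maps each $W[a_i,a_{i+1}]$ onto $W[b_i,b_{i+1}]$. For finite sequences that also share their last term $a_k=b_k$, it can be chosen in $H(W[a_0,a_k])$.
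\end{itemize}
A \emph{ring system} is a set $\bigcup_{i\geq1}W[a_{2i-1},a_{2i}]$ with $1\leq a_1<a_2<\cdots$. By ($\dagger$), the groups $H(R)$ of any two ring systems are conjugate.

\begin{lemma}\label{lem:rings}
For a ring system $R$, the group $H(R)$ is strongly distorted in $\Homeo(S)$, with constants independent of $R$.
\end{lemma}

\begin{proof}
Write $[b,s]=bsb^{-1}s^{-1}$, and let $V_j=W[4j,4j+1]$ for $j\geq1$. We first claim that $\{[b,s]:b\in H(R)\}$ is strongly distorted for any ring system $R$ and any $s\in H(R)$. We may take $R=\bigcup_{j\text{ odd}}V_j$. By ($\dagger$), there is a $\tau$ with $\tau(V_j)=V_{2j}$ for all $j$. The sets $\tau^n(R)$ are pairwise disjoint for $n\geq0$, hence for $n\in\bz$, and those with $n\geq0$ form a locally finite family. Given $b_n\in H(R)$, let $\gamma=\prod_{n\geq1}\tau^nb_n\tau^{-n}$. Then $\tau^{-n}\gamma\tau^n$ is the product of $b_n$ and a homeomorphism supported off $R$. Thus $[b_n,s]=[\tau^{-n}\gamma\tau^n,s]$, a word of length $4n+4$, which proves the claim.

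It now suffices to treat $V=\bigcup_jV_j$. Choose $s_j\in H(W[4j-1,4j+6])$ with $s_j(V_j)=V_{j+1}$. The bands $W[4j-1,4j+6]$ with $j$ odd form a ring system, as do those with $j$ even. Let $a=\prod a_j$ with $a_j\in H(V_j)$. Define $b_j\in H(V_j)$ and $\bar b_j=s_jb_js_j^{-1}\in H(V_{j+1})$ recursively by $\bar b_0=1$ and
\[ b_j=a_j\bar b_{j-1}\quad(j\text{ odd}),\qquad b_j=\bar b_{j-1}a_j\quad(j\text{ even}). \]
Since $[b_j,s_j]=b_j\bar b_j^{-1}$, comparing the two sides on each $V_j$ gives
\[ a=\Big[\prod_{j\text{ odd}}b_j,\prod_{j\text{ odd}}s_j\Big]\Big[\prod_{j\text{ even}}b_j,\prod_{j\text{ even}}s_j\Big]. \]
So $H(V)$ lies in a product of two sets covered by the claim.
\end{proof}

\begin{proposition}\label{prop:tower}
The group $H(T_1)$ is strongly distorted in $\Homeo(S)$.
\end{proposition}

\begin{proof}
We first treat the stabilizer of $x$ in $H(T_1)$. Given a sequence $(g_n)_{n\geq1}$ in it, choose integers
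\[ 1=m_0<p_1<m_1<q_1<p_2<m_2<q_2<\cdots \]
so that $g_n(c_{m_k})$ lies in the interior of $W[p_k+1,q_k-1]$ whenever $n\leq k$. This curve separates $c_0$ from $x$, so it cuts $W[p_k,q_k]$ into two bands. Let $A$ be the type of the band containing $c_{p_k}$, and let $A'$ be the type of the other. Both are $\geq B$. Since $g_n$ fixes $c_0$,
\[ A=B+A=[g_n(W[0,m_k])]=B,\qquad A'=A'+B=A'+A=B. \]
By (F2), some element of $H(W[p_k,q_k])$ agrees with $g_n$ on $c_{m_k}$. (If $B$ is orientable, then $g_n$ preserves the orientation of $T$, so the boundary maps are compatible.) Let $u_n$ be the product of these elements over $k\geq n$.

The map $u_n^{-1}g_n$ fixes $x$ and is the identity on $c_1$ and on each $c_{m_k}$ with $k\geq n$. Let $R_0$ and $R_1$ be the unions of the bands $W[m_k,m_{k+1}]$ over even and odd $k$, respectively. Then
\[ g_n=u_nv_nv_n'r_n,\qquad v_n\in H(R_0),\quad v_n'\in H(R_1),\quad r_n\in H(W[1,m_n]). \]
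Choose $\rho\in H(T_1)$ sending $c_{m_k}$ to $c_{m_{k+1}}$ for all $k\geq1$. Then $\rho^{1-n}r_n\rho^{n-1}\in H(W[1,m_1])\subset H(R_0)$. Apply Lemma~\ref{lem:rings} to these four sequences and add $\rho^{\pm1}$ to the generators. This expresses the $g_n$ with a number of generators and with word lengths that do not depend on the sequence.

It remains to consider the case that some element of $H(T_1)$ moves $x$. It then maps some $T_m$ into some $W[1,m']$, so $B^\infty\leq B$. Hence there are pieces $P$ and $P'$ of type $B^\infty$ in the interiors of $W[0,1]$ and $W[1,2]$, respectively. By (F3), $H(T_1)$ is conjugate to $H(P)$ and so to $H(P')$, which lies in the stabilizer of $x$ in $H(T_1)$.
\end{proof}

\begin{corollary}\label{cor:sufficient}
If $S$ is of tower type, then $\Homeo(S)$ and $\mcg(S)$ have strongly distorted identity neighborhoods.
\end{corollary}

\begin{proof}
Choose disjoint pieces $T^1,\ldots,T^n$ of types $B_1^\infty,\ldots,B_n^\infty$ with relatively compact complement. In the first band of $T^i$, choose a piece $P^i$ of type $B_i$ whose complement in that band is a pair of pants. Then
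\begin{equation}\label{eq:core}
\Sigma=S-\bigcup_i\,(P^i\cup T^i_1)
\end{equation}
is compact, and the group fixing it pointwise is $\prod_iH(P^i)H(T_1^i)$. By (F3), $H(P^i)$ is conjugate into $H(T^i_1)$. So this product, and its image $U_\Sigma$, are strongly distorted.

By Edwards--Kirby fragmentation \cite{EK}, there are closed disks $D_1,\ldots,D_k$ such that every homeomorphism close enough to the identity agrees on $\Sigma$ with an element of $H(D_1)\cdots H(D_k)$. Each $H(D_j)$ is strongly distorted: for $n\geq1$ it is conjugate into $H(T_1^1)$, and for $n=0$ this follows from \cite[Lemma~4.3]{VlamisSB}. The statement for $\Homeo(S)$ follows.
\end{proof}

\section{Subsurface projections}\label{sec:projections}

Here we construct the length functions and quasimorphisms needed for the converse. Throughout the section, $S$ has infinite type.

A \emph{cross} is a subsurface $Y$ homeomorphic to a compact four-holed sphere, none of whose four complementary pieces is a disk. Its curve graph $\cC(Y)$ is the Farey graph, and it depends only on the isotopy class of $Y$. A simple closed curve \emph{cuts} $Y$ if it cannot be isotoped off $Y$, in which case it has a nonempty projection to $\cC(Y)$ \cite{MM}. For a finite set of curves $\mu$, let $\pi_Y(\mu)$ be the union of these projections, and let $d^\pi_Y(\mu,\nu)=\diam(\pi_Y(\mu)\cup\pi_Y(\nu))$. There is a constant $\theta$ with the following properties.
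\begin{enumerate}
\item[(P0)] $\diam\pi_Y(\nu)\leq\theta$ for every multicurve $\nu$.
\item[(P1)] If $\partial X$ cuts $Y$, $\partial Y$ cuts $X$, and a multicurve $\nu$ cuts both, then $d^\pi_Y(\partial X,\nu)\leq\theta$ or $d^\pi_X(\partial Y,\nu)\leq\theta$.
\item[(P2)] For finite $\mu$, only finitely many isotopy classes of crosses $Y$ have $\diam\pi_Y(\mu)>\theta$.
\end{enumerate}
For orientable surfaces these hold for all essential four-holed spheres. See \cite{MM} for (P0), \cite{Behrstock} and \cite[Lemma~2.13]{Mangahas} for (P1), and \cite[Section~5]{BBF} for (P2); the passage to infinite type is carried out in \cite{Domat,HQR}. For non-orientable $S$, apply them in the orientation cover. There a cross has two homeomorphic lifts, and the projection of the full preimage of $\mu$ to either lift is $\pi_Y(\mu)$; for (P1), choose lifts of $X$ and $Y$ that overlap.

The first lemma is a variant of the length function that Mann--Rafi \cite{MR} attach to a non-displaceable subsurface.

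\begin{lemma}\label{lem:escape}
Let $Y$ be a cross such that the image of $H(Y)$ is coarsely bounded in $\mcg(S)$. Then $Y$ can be moved off any compact set by a homeomorphism of $S$.
\end{lemma}

\begin{proof}
Suppose every translate of $Y$ meets a compact set. Enlarge this set to a compact $\pi_1$-injective subsurface $\Sigma$ of negative Euler characteristic. Let $\mu$ be a multicurve that contains $\partial\Sigma$ and cuts $\Sigma$ into pairs of pants and M\"obius bands. None of these parts contains a cross, so $\mu$ cuts every translate of $Y$. For $f\neq1$ in $\mcg(S)$, set
\[ \ell(f)=\sup\{d^\pi_{gY}(\mu,f\mu):g\in\Homeo(S)\}. \]
This is finite by (P2), and it defines a length function by equivariance and the triangle inequality. It is bounded on the open subgroup $U_\Sigma$, and so on every coarsely bounded set. But if $f\in H(Y)$ is pseudo-Anosov on $Y$, then $\ell(f^n)\geq d_Y^\pi(\mu,f^n\mu)\to\infty$, a contradiction.
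\end{proof}

Quasimorphisms like those in the next lemma appear in \cite{Domat,HQR}. We give a direct construction, in the manner of Hull--Osin \cite{HO}, from the sharpened projections of Bestvina--Bromberg--Fujiwara--Sisto \cite{BBFS}; the count in the proof is a version of \cite[Lemma~3.6]{BBFS}.

\begin{lemma}\label{lem:qm}
Let $Y_0$ be a cross and let $H(Y_0)<H<\Homeo(S)$. Suppose that no $hY_0$ with $h\in H$ can be isotoped off $Y_0$. Then there is a function $q\colon H\to\br$ such that:
\begin{enumerate}[(a)]
\item $|q(gh)-q(g)-q(h)|\leq1$ for all $g,h\in H$;
\item if $h$ preserves the isotopy class of $Y_0$, then $q(h)$ depends only on the induced automorphism of $\cC(Y_0)$, and it is zero if that automorphism is trivial;
\item $q$ is unbounded on $H(Y_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The automorphism group $\mathrm{PGL}_2(\bz)$ of the Farey graph is non-elementary hyperbolic, so it has a nonzero homogeneous quasimorphism $\phi$ \cite{EF}. The stabilizer of a vertex $v$ is infinite dihedral, so $\phi$ vanishes on it. As the group is transitive on oriented edges, $|\phi(g)|$ is bounded by an affine function of $d(v,gv)$. For nonempty bounded sets of vertices $E,E'$, let $\eta(E,E')$ be the average of the supremum and infimum of
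\[ \{\phi(g^{-1}g'):gv\in E,\ g'v\in E'\}. \]
Then $\eta$ is antisymmetric, and $|\eta(E,E')|$ is bounded in terms of $\diam(E\cup E')$. The quantity $|\eta(E,E')+\eta(E',E'')+\eta(E'',E)|$ is bounded in terms of the three individual diameters. Being invariant under automorphisms, $\eta$ is well defined on every $\cC(Y)$.

Let $\cY$ be the set of isotopy classes of the crosses $hY_0$, $h\in H$. If $X,Y\in\cY$ are distinct, then $\partial X$ cuts $Y$. Otherwise $Y$ could be isotoped into $X$, forcing $X=Y$, or off $X$, contrary to the hypothesis. So the projections $\pi_Y(\partial X)$ are defined and satisfy (P0)--(P2). By \cite[Theorem~4.1 and Lemma~4.13]{BBFS}, they can be replaced by $H$-equivariant nonempty sets $p_Y(X)\subset\cC(Y)$ with the following properties, where $\kappa=11\theta$ and $d_Y(X,Z)=\diam(p_Y(X)\cup p_Y(Z))$. Each $p_Y(X)$ has diameter at most $\kappa$; for given $X,Z$, only finitely many $Y$ have $d_Y(X,Z)>\kappa$; and for distinct $X,Y,Z$,
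\begin{equation}\label{eq:sharp}
d_Y(X,Z)>\kappa\quad\Longrightarrow\quad p_Z(X)=p_Z(Y).
\end{equation}

A \emph{point} is a pair $\xi=(X,a)$ with $X\in\cY$ and $a$ a vertex of $\cC(X)$. Put $p_X(\xi)=\{a\}$, and $p_Y(\xi)=p_Y(X)$ for $Y\neq X$. Let $\eta_Y(\xi,\xi')=\eta(p_Y(\xi),p_Y(\xi'))$ if the union of these two sets has diameter greater than $2\kappa$, and let it be zero otherwise. The finite sum
\[ Q(\xi,\xi')=\sum_{Y\in\cY}\eta_Y(\xi,\xi') \]
is antisymmetric and $H$-invariant. We claim that its cyclic sum over three points $\xi_i=(X_i,a_i)$ is uniformly bounded. Each term
\[ \delta_Y=\eta_Y(\xi_0,\xi_1)+\eta_Y(\xi_1,\xi_2)+\eta_Y(\xi_2,\xi_0) \]
is uniformly bounded, so it is enough to show that at most nine terms are nonzero.

Call $Y\notin\{X_0,X_1,X_2\}$ \emph{bad} if $\delta_Y\neq0$. For bad $Y$, the three sets $p_Y(X_i)$ are distinct, and $d_Y(X_i,X_j)>2\kappa$ for some pair $\{i,j\}$. Suppose $Y\neq Y'$ are both bad with the pair $\{0,1\}$. By the triangle inequality, after possibly exchanging the indices $0$ and $1$, we have $d_Y(X_0,Y')>\kappa$. By \eqref{eq:sharp}, $p_{Y'}(Y)=p_{Y'}(X_0)$. Hence $d_{Y'}(X_1,Y)>2\kappa$, and so $p_Y(Y')=p_Y(X_1)$. If $d_Y(X_2,Y')>\kappa$, then $p_{Y'}(X_2)=p_{Y'}(Y)=p_{Y'}(X_0)$, which is impossible. Thus $d_Y(X_1,X_2)\leq\kappa$, and symmetrically $d_{Y'}(X_0,X_2)\leq\kappa$. By the triangle inequality, neither $Y$ nor $Y'$ satisfies both of these bounds. So of any two bad elements with the pair $\{0,1\}$, exactly one has $d(X_1,X_2)\leq\kappa$. There are therefore at most two bad elements for each pair, proving the claim.

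Fix $\xi=(Y_0,v)$, and let $q(h)$ be a small positive multiple of $Q(\xi,h\xi)$. The claim gives (a). If $h$ preserves $Y_0$ up to isotopy, then $Q(\xi,h\xi)=\eta_{Y_0}(\xi,h\xi)$, giving (b). The image of $H(Y_0)$ has finite index in $\mathrm{PGL}_2(\bz)$, so $\phi$ is unbounded on it, giving (c).
\end{proof}

\section{Ends with finite orbit}\label{sec:obstruction}

We can now establish the obstruction behind the classification.

\begin{proposition}\label{prop:obstruction}
Let $x$ be an end of $S$ with finite $\Homeo(S)$-orbit and with a stable neighborhood. If $\Lambda(x)$ has no top element, then $\mcg(S)$ has an exhaustion by subgroups that are not open. In particular, $\mcg(S)$ is not locally strongly bounded and does not have uncountable cofinality.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda(x)$. Since $\Lambda\neq\{0\}$, the surface has infinite type, and we can fix a stable neighborhood $T$ of $x$ whose complement is neither a disk nor a M\"obius band. Let $H$ be the stabilizer of $x$ in $H(T)$. Let $G$ be the finite-index subgroup of $\Homeo(S)$ consisting of the elements that fix $x$ and, if $T$ is orientable, preserve orientation near $x$. We will find a quotient of $G$ to which Corollary~\ref{cor:metabelian} applies.

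\emph{Step 1: flux.} For $g\in G$, choose a neighborhood $N$ of $x$ with $N$ and $gN$ in the interior of $T$. Define
\[ \flux(g)=[T-gN]-[T-N] \]
in the Grothendieck group of $\Lambda$, a countable abelian group. Since $g$ preserves the types of bands, this is independent of $N$, and it is a homomorphism. Let $G_0$ be its kernel. It contains every homeomorphism that agrees near $x$ with an element of $H$.

Conversely, let $g\in G_0$, and let $T'$ be any neighborhood of $x$ in the interior of $T$. We claim that $g$ agrees near $x$ with an element of $H\cap H(T')$. For small $N$ we have $[T'-gN]+C=[T'-N]+C$ for some $C\in\Lambda$. Shrink $N$ by removing a band of type $\geq C$; by stability, this band can be taken non-orientable if $T$ is. Then $[T'-gN]=[T'-N]$. By (F2), the map given by $g$ on $N$ and by the identity outside $T'$ extends over $T'-N$, proving the claim.

If $g$ is isotopic to the identity, then it fixes every end, and by isotopy extension it agrees on $\partial T$ with a compactly supported homeomorphism. It therefore agrees near $x$ with an element of $H$, and so $g\in G_0$.

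\emph{Step 2: crosses.} Let $N$ be a neighborhood of $x$ in the interior of $T$. As $[T-N]$ is not a top element, there is a $C\in\Lambda$ with $C\not\leq[T-N]$. Choose a smaller neighborhood $N'$ with $[N-N']\geq2C$. By (F1), the band $N-N'$ is the union of a cross $Y$ and two side pieces, each of type $\geq C$. We claim that $Y$ and $H$ satisfy the hypothesis of Lemma~\ref{lem:qm}.

Suppose $hY$ can be isotoped off $Y$ for some $h\in H$. Since $T$ is $\pi_1$-injective, this can be done within $T$, so we may assume $hY\cap Y=\varnothing$. As $hY$ separates $\partial T$ from $x$, it does not lie in a side piece, so it lies in $T-N$ or in $N'$. In the first case $N\subset hN'$, and so $h^{-1}Y\subset N'$. Replacing $h$ by its inverse if necessary, we may thus assume $hY\subset N'$. Then $T-N'$ is connected, contains $\partial T$, and misses $hY$, so it lies in $h(T-N)$. This gives $C\leq[T-N']\leq[T-N]$, a contradiction.

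\emph{Step 3: an uncountable abelian quotient.} By Step 2, there are disjoint crosses $Y_1,Y_2,\ldots$ converging to $x$, with functions $q_n\colon H\to\br$ as in Lemma~\ref{lem:qm}. By (a),
\[ \Phi\colon H\to\br^{\bn}/\ell^\infty,\qquad \Phi(h)=(q_n(h))_{n\in\bn}, \]
is a homomorphism. If $h$ agrees near $x$ with a homeomorphism isotopic to the identity, then $q_n(h)=0$ for large $n$ by (b). In particular, $\Phi(h)$ depends only on the germ of $h$ at $x$, so by Step 1 it extends to a homomorphism on $G_0$.

Choose $f_n\in H(Y_n)$ with $|q_n(f_n)|\geq n$, and put $f_J=\prod_{n\in J}f_n$ for $J\subset\bn$. By (b), $q_n(f_J)$ equals $q_n(f_n)$ for $n\in J$ and is zero otherwise. Thus $\Phi(f_J)\neq\Phi(f_{J'})$ whenever $J$ and $J'$ have infinite symmetric difference, and $\Phi$ has uncountable image.

\emph{Step 4: the exhaustion.} Let $L$ be generated by $[G_0,G_0]$, the homeomorphisms equal to the identity near $x$, and the homeomorphisms isotopic to the identity. It is normal in $G$ and lies in $\ker\Phi<G_0$. So $M=G_0/L$ is an uncountable abelian normal subgroup of $\Gamma=G/L$, with countable abelian quotient. Also, $\Gamma$ is a quotient of the image $G'$ of $G$ in $\mcg(S)$.

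Take the exhaustion of $\Gamma$ from Corollary~\ref{cor:metabelian}, pull it back to $G'$, and apply Lemma~\ref{lem:index}. We get an exhaustion $(E_k)$ of $\mcg(S)$ such that the image of $E_k\cap G'$ in $\Gamma$ never contains $M$. An open subgroup of $\mcg(S)$ contains the image of $H\cap H(T')$ for some small neighborhood $T'$ of $x$, and this group maps onto $M$ by Step 1. Hence no $E_k$ is open.
\end{proof}

\section{Locally strongly bounded and SB-generated mapping class groups}\label{sec:classification}

It remains to find stable neighborhoods. For orientable surfaces, the next two lemmas are close to the description of locally CB mapping class groups in \cite[Theorem~1.4]{MR}.

An end $x$ \emph{dominates} a type $A$, or a piece of that type, if $A\leq[N]$ for every neighborhood $N$ of $x$. We call $S$ \emph{dominated} if every end has a neighborhood that is dominated by some end. By Lemma~\ref{lem:stable}(a), an end dominates its own stable neighborhoods, so stable surfaces are dominated.

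\begin{lemma}\label{lem:dominated}
If $\mcg(S)$ is locally CB, then $S$ is dominated.
\end{lemma}

\begin{proof}
Let $U_\Sigma$ be coarsely bounded. Exhaust $S$ by an increasing sequence of compact subsurfaces $\Sigma_k$ with noncompact complementary pieces. Suppose that no neighborhood of the end $y$ is dominated by an end. Then $y$ is not an isolated planar end, so $S$ has infinite type, and every sufficiently small neighborhood $N$ of $y$ misses $\Sigma$ and contains a cross having $\partial N$ as a boundary circle.

By Lemma~\ref{lem:escape}, for each $k$ some homeomorphism $g$ carries $\partial N$ into the interior of a complementary piece $R$ of $\Sigma_k$. Either $gN\subset R$ or $S-R\subset gN$. If the first alternative held for infinitely many $k$, then K\"onig's lemma would give a nested sequence of complementary pieces of type $\geq[N]$, and so an end dominating $N$. Thus for all large $k$, and hence for all $k$, some complementary piece $R$ of $\Sigma_k$ has $[S-R]\leq[N]$.

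For fixed $k$ there are finitely many choices of $R$, so one choice $R_k$ works for arbitrarily small $N$. That is, $y$ dominates $S-R_k$. By our assumption, no piece of type $[S-R_k]$ has $y$ as an end. It follows that $[S-R_k]\in\Lambda(y)$, and that the $R_k$ form a neighborhood basis of $y$. Every neighborhood of $y$ is then stable, and so dominated by $y$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:structure}
If $S$ is dominated, then there is a finite set $\cZ$ of ends such that every end has a neighborhood dominated by a member of $\cZ$, every $z\in\cZ$ has a stable neighborhood, and:
\begin{enumerate}[(a)]
\item if $z\in\cZ$ has infinite orbit, then $\Lambda(z)$ has a top element and contains every type dominated by $z$;
\item if $z\in\cZ$ has finite orbit, then $\Lambda(z)$ contains the type of every piece that is dominated by $z$ and has no end in that orbit.
\end{enumerate}
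\end{lemma}

\begin{proof}
By compactness of the end space, there is a finite set $\cZ$ with the first property; choose it minimal. If $z'$ dominates a neighborhood of $z$, then it dominates everything $z$ does. So by minimality, no neighborhood of $z\in\cZ$ is dominated by another member of $\cZ$, and $z$ dominates some neighborhood $N_z$ of itself.

Suppose $z$ has infinite orbit. An accumulation point of the orbit has a neighborhood $N$ dominated by some $z'\in\cZ$. As $N$ contains disjoint neighborhoods of two points of the orbit, $2[N_z]\leq[N]$. Hence $z'=z$, and every neighborhood of $z$ contains two disjoint pieces of type $[N_z]$. One of them does not have $z$ as an end, so $[N_z]\in\Lambda(z)$. This shows that $N_z$ is stable, and (a) holds because every type dominated by $z$ is $\leq[N_z]$.

Suppose $z$ has finite orbit, and shrink $N_z$ to exclude the rest of the orbit. Every smaller neighborhood $N$ of $z$ contains a piece homeomorphic to $N_z$, and by (F3) the homeomorphism fixes $z$. It therefore carries each band $N_z-N'$ to a band in $N$ not having $z$ as an end. So $N_z$ is stable. Likewise, by (F3), no copy of a piece as in (b) has $z$ as an end, which proves (b).
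\end{proof}

\begin{proposition}\label{prop:necessary}
Let $S$ be dominated. If $\mcg(S)$ is locally strongly bounded or has uncountable cofinality, then $S$ is of tower type.
\end{proposition}

\begin{proof}
Take $\cZ$ as in Lemma~\ref{lem:structure}, and let $\cZ'$ be its union with all the finite orbits it meets. Choose disjoint stable neighborhoods $T_z$ for $z\in\cZ'$. Every $\Lambda(z)$ has a top element, by Lemma~\ref{lem:structure}(a) or Proposition~\ref{prop:obstruction}. Thus $[T_z]=B_z^\infty$ with $B_z$ idempotent.

By Lemma~\ref{lem:structure}, each end of $S-\bigcup T_z$ has a neighborhood with type in some $\Lambda(z)$. Since the $\Lambda(z)$ are closed under summands, compactness gives
\[ \Big[S-\bigcup T_z\Big]=F+A_1+\cdots+A_m \]
with $F$ closed and each $A_j$ in some $\Lambda(z)$. Lemma~\ref{lem:stable}(b) absorbs the $A_j$, leaving $[S]=F+\sum_zB_z^\infty$.
\end{proof}

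\begin{theorem}\label{thm:local}
For a surface $S$, the following are equivalent:
\begin{enumerate}[(i)]
\item $S$ is of tower type.
\item $\Homeo(S)$ and $\mcg(S)$ have strongly distorted identity neighborhoods.
\item $\Homeo(S)$ is locally strongly bounded.
\item $\mcg(S)$ is locally strongly bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{cor:sufficient} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is immediate. The quotient map $\Homeo(S)\to\mcg(S)$ is open, so (iii)$\Rightarrow$(iv). Strongly bounded sets are coarsely bounded, so Lemma~\ref{lem:dominated} and Proposition~\ref{prop:necessary} give (iv)$\Rightarrow$(i).
\end{proof}

\begin{theorem}\label{thm:generated}
For a surface $S$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\mcg(S)$ is SB-generated.
\item $\Homeo(S)$ is SB-generated.
\item $S$ is of tower type and $\mcg(S)$ is CB-generated.
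\item $\mcg(S)$ is locally CB and has uncountable cofinality.
\end{enumerate}
If $S$ is stable, then ``locally CB'' can be omitted from \textup{(iv)}.
\end{theorem}

\begin{proof}
By the facts in Section~\ref{sec:groups}, each of (ii) and (iii) implies (i), and (i) implies (iv). Assume that $\mcg(S)$ has uncountable cofinality, and that it is locally CB or $S$ is stable. Then $S$ is dominated, and so of tower type by Proposition~\ref{prop:necessary}. Let $U$ be a strongly bounded identity neighborhood in $\Homeo(S)$. The subgroup $\langle U\rangle$ is open, so it contains every homeomorphism isotopic to the identity, and its image has countable index in $\mcg(S)$. Adjoining coset representatives one at a time gives an exhaustion of $\mcg(S)$, which must terminate. Hence $U$ and a finite set generate $\Homeo(S)$. This proves (ii), and with it (i) and (iii).
\end{proof}

\section{Strongly bounded mapping class groups}\label{sec:global}

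We begin with the two kinds of surface that appear in Theorem~\ref{thm:global}, keeping the notation of Section~\ref{sec:distortion}.

\begin{lemma}\label{lem:one}
If $B$ is idempotent, then $\Homeo(B^\infty)$ is strongly distorted.
\end{lemma}

\begin{proof}
Write $S=B^\infty$ as the union of a disk and $T=\bigoplus B$, and let $\cO$ be the orbit of the distinguished end. By Lemma~\ref{lem:idempotent}(b), every subsurface with an end in $\cO$ has type $B^\infty$. Form a graph whose vertices are the pieces of type $B$ whose complements have an end in $\cO$. Two vertices are adjacent if they are disjoint and the band between them has an end in $\cO$. By (F2), $\Homeo(S)$ is transitive on oriented edges.

Let $P,P'$ be vertices, and let $y,y'\in\cO$ be ends of their respective complements. Choose disjoint pieces $Q,Q'$ of type $B$, close to $y$ and $y'$ respectively, having neither $y$ nor $y'$ as an end. Then $P,Q,Q',P'$ is a path. Consequently, if $L$ is the stabilizer of a vertex $P$ and $fP$ is adjacent to $P$, then $\Homeo(S)=(Lf)^3L$.

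Take $P=S-T_1$, let $T^+$ be the union of $T_1$ and a collar of $\partial P$, and let $r\in L$ reverse $\partial P$. Then $L\subset\{1,r\}H(T^+)H(P)$. The group $H(T^+)$ is conjugate to $H(T_1)$, and $H(P)$ is conjugate into it by (F3). Proposition~\ref{prop:tower} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:two}
Let $B$ be idempotent with $B^\infty\not\leq B$, and let $S=B^\infty\#B^\infty$. If $\cK(B)$ is finite, then $\Homeo(S)$ is strongly distorted. If $\cK(B)$ is infinite, then $\mcg(S)$ is not strongly bounded.
\end{lemma}

\begin{proof}
View $S$ as a two-sided chain of bands of type $B$, separated by curves $c_n$, $n\in\bz$, and having distinguished ends $x_-$ and $x_+$. These are the only ends with no neighborhood of type $\leq B$, so the subgroup $G$ fixing both has finite index in $\Homeo(S)$.

For a curve $c$ separating $x_-$ from $x_+$, let $t(c)\in\cK(B)$ be the type of the band between $c_{-m}$ and $c$, for large $m$. It is independent of $m$ and depends only on the isotopy class of $c$. If $c'$ is a disjoint such curve on the $x_+$ side, then $t(c')$ is $t(c)$ plus the type of the band between them. Hence, for $g\in G$, the element $t(gc)-t(c)$ of $\cK(B)$ is independent of $c$. It defines a homomorphism $\psi\colon G\to\cK(B)$ that factors through the image of $G$ in $\mcg(S)$. By (F1), every element of $\cK(B)$ is $t(c)$ for some $c$. Both sides of $c$ have type $B^\infty$, so $c=gc_0$ for some $g\in G$. Thus $\psi$ is onto. If $\mcg(S)$ is strongly bounded, then so is the countable group $\cK(B)$ by Lemma~\ref{lem:index}, and it is therefore finite.

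Now suppose $\cK(B)$ is finite. Let $H_-$ consist of the homeomorphisms supported on the $x_-$ side of $c_0$, and $H_+$ of those supported on the $x_+$ side of $c_{-1}$. Both groups are strongly distorted by Proposition~\ref{prop:tower}. Let $g\in\ker\psi$, with $g$ orientation preserving if $S$ is orientable. For large $m$, the curve $gc_0$ cuts $W[-m,m]$ into bands of types $t(gc_0)=B$ and $A\geq B$, and $A=B+A=B$. So some $u\in H(W[-m,m])$ agrees with $g$ on $c_0$, and $g\in uH_-H_+$. By ($\dagger$), an element of $H_-$ takes $c_{-m}$ to $c_{-1}$, and it conjugates $u$ into $H_+$. Thus $H_-H_+H_-H_+$ contains a finite-index subgroup of $\Homeo(S)$.
\end{proof}

\begin{theorem}\label{thm:global}
For a surface $S$ of infinite type, the following are equivalent:
\begin{enumerate}[(i)]
\item For some idempotent $B$, either $S\cong B^\infty$, or $S\cong B^\infty\#B^\infty$ and $\cK(B)$ is finite.
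\item $\Homeo(S)$ is strongly distorted.
\item $\Homeo(S)$ is strongly bounded.
\item $\mcg(S)$ is strongly bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
If $B^\infty\leq B$, then $2B^\infty=B^\infty$ by Lemma~\ref{lem:idempotent}(d). So Lemmas~\ref{lem:one} and~\ref{lem:two} give (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is clear.

Assume (iv). By Theorem~\ref{thm:local}, $[S]=F+B_1^\infty+\cdots+B_n^\infty$, and we take $n$ minimal. Put $B=B_1+\cdots+B_n$. This is a nonzero idempotent, hence noncompact, and $[S]+B=[S]$. We use Lemma~\ref{lem:idempotent} freely.

Minimality gives $B_i^\infty\not\leq B_k$ for $i\neq k$. It follows that
\begin{equation}\label{eq:minimal}
B_i^\infty+B_j^\infty\not\leq B_k^\infty\qquad\text{for all }k\text{ and all }i\neq j.
\end{equation}
Indeed, otherwise one summand, say $B_i^\infty$, is $\leq B_k$. Then $k=i$, and $B_j^\infty\leq B_i^\infty\leq B_i$, a contradiction.

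Let $\Sigma$ be the compact subsurface \eqref{eq:core}, chosen with $[\Sigma]=F$. Each of its complementary pieces $R$ satisfies $[S-R]\geq F+B$ and $[R]\leq B_k^\infty$ for some $k$. Suppose $[S]=A_1+A_2+A_3+A_4$ with all $A_i\neq0$. There is a cross with complementary pieces of these types, and by Lemma~\ref{lem:escape} it can be moved into some $R$. One of its complementary pieces then contains $S-R$, and the others lie in $R$. So for some $j$ and $k$,
\begin{equation}\label{eq:four}
F+B\leq A_j\qquad\text{and}\qquad\sum_{i\neq j}A_i\leq B_k^\infty.
\end{equation}

If $n\geq3$, take $A_i=B_i^\infty$ for $i\leq3$, and let $A_4$ be the sum of $B$ and the remaining terms. Then \eqref{eq:four} contradicts \eqref{eq:minimal}.

If $n=1$ and $F\neq0$, use $(B^\infty,F,B,B)$. Since $B$ is noncompact, $j\neq2$, so $F\leq B^\infty$. As $F$ is compact, $F\leq B$. Thus $[S]=B^\infty$ whenever $n=1$.

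If $n=2$, use $(B_1^\infty,B_2^\infty,F+B,B)$. By \eqref{eq:minimal}, $j\in\{1,2\}$, say $j=2$. Then $B_1+B_1\leq B_2^\infty$, so $B_1\leq B_2$. Also $B_1^\infty+F+B\leq B_k^\infty$. If $k=2$, then $B_1^\infty=B_2^\infty$, because $B_1^\infty\not\leq B_2$. So we may take $k=1$. Now either $F+B\leq B_1$ or $B_1^\infty\leq B_1$, and the latter also gives $F+B\leq B_1^\infty\leq B_1$. Hence $B_1=B_1+B_2=B_2=B$ and $F\leq B$, so $[S]=2B^\infty$. By minimality $B^\infty\not\leq B$, and Lemma~\ref{lem:two} shows that $\cK(B)$ is finite.
\end{proof}

We finish by comparing with telescoping surfaces. Following \cite[Definition~5.1]{VlamisSB}, a surface $S$ is \emph{telescoping} if there are an end $\mu$ and separating curves $a,b$, with $a$ separating $b$ from $\mu$, such that:
\begin{enumerate}[(T1)]
\item each curve separating $a$ from $\mu$ is the image of $a$ under a homeomorphism fixing $b$;
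\item if $N$ is the side of $a$ facing $\mu$, then some homeomorphism carries $S\smallsetminus N$ into $N$.
\end{enumerate}
Telescoping surfaces have strongly distorted homeomorphism groups \cite{VlamisTel}, so by Theorem~\ref{thm:global} they are of tower type.

\begin{lemma}\label{lem:telescoping}
Let $B$ be idempotent. If $\cK(B)$ is trivial, then $B^\infty$ and $B^\infty\#B^\infty$ are telescoping. If $B^\infty$ is telescoping, then $\cK(B)$ is trivial.
\end{lemma}

\begin{proof}
Suppose $\cK(B)$ is trivial. In either surface, let $\mu$ be the distinguished end of a tower, and take $b=c_1$ and $a=c_2$. If $c$ separates $a$ from $\mu$, then the band between $b$ and $c$ has type in $\cK(B)=\{B\}$, and $c$ bounds a neighborhood of $\mu$ of type $B^\infty$. So (T1) follows from (F2). The complement of $T_2$ has type $B$ or $B^\infty$, so (T2) follows from (F3).

Conversely, suppose $B^\infty$ is telescoping. By Lemma~\ref{lem:idempotent}(d), we may assume $B^\infty\not\leq B$, so that every homeomorphism fixes the distinguished end $x$. By (T2), $x$ is an end of $N$. By (T1), it is then an end of every small neighborhood of $\mu$, so $\mu=x$. Again by (T1), the bands between $b$ and the boundaries of small neighborhoods of $x$ all have one type $C\leq B$. Such a band can be lengthened by a band of any type $A\leq B$, so $C+A=C$. Thus $(C+B)+A=C+B$ for every $A\in\cK(B)$, and the group $\cK(B)$ is trivial.
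\end{proof}

\begin{corollary}\label{cor:question}
A stable orientable surface of infinite type with strongly bounded homeomorphism group is telescoping. On the other hand, there exist a stable non-orientable surface and a planar surface, both of infinite type, that are not telescoping and have strongly distorted homeomorphism groups.
\end{corollary}

\begin{proof}
For the first statement, by Theorem~\ref{thm:global} and Lemma~\ref{lem:telescoping} it suffices to show that a stable orientable idempotent $B$ satisfies $B+A=B$ for all $A\leq B$. No end of $B$ has finite orbit: by (F3), the number of ends locally homeomorphic to it would be finite and nonzero, and would double in $B\#B\cong B$. So by Lemmas~\ref{lem:structure}(a) and~\ref{lem:stable}(b), every sufficiently small neighborhood $N$ of an end of $B$ satisfies $B+[N]=B$. By compactness, $A$ is the sum of finitely many such types and a closed orientable surface $F$. If $F\neq0$, then $B=2B$ has infinite genus, and $B+F=B$ by the classification of surfaces. Hence $B+A=B$.

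For the second statement, suppose $A$ is a type with $3A=A$ and $2A\neq A$. Then $B=2A$ is idempotent and $A$ is a nontrivial element of $\cK(B)$. By Lemmas~\ref{lem:one} and~\ref{lem:telescoping}, $B^\infty$ is not telescoping and its homeomorphism group is strongly distorted.

First let $A$ be the connected sum of the projective plane and the orientable surface with a Cantor set of ends, all non-planar. By the classification of surfaces, the type $kA$ for $k\geq1$ is determined by, and determines, the parity of $k$. The resulting surface $B^\infty$ is non-orientable and stable.

For a planar example, we use a theorem of Ketonen \cite{Ketonen}: there is a countable Boolean algebra isomorphic to its cube but not to its square. Its Stone space $E$ is homeomorphic to a closed subset of the Cantor set and satisfies $E\cong E\sqcup E\sqcup E$ and $E\not\cong E\sqcup E$. Take $A$ to be the complement of a copy of $E$ in the sphere.
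\end{proof}

\end{document}
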